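# Optimal Robertson–Schrödinger Uncertainty Relations on the Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract**

Rotation invariant determinantal uncertainty measures are constructed for a particle on the sphere $\mathbb S^d$, $d\ge2$. They are shown to obey a relation of the Robertson–Schrödinger type which includes the position–momentum covariances and has a lower bound depending only on the position uncertainty. The bound is the best possible for every degree of localization, and all the states attaining it are found. Closed form versions are also derived. The known optimal relation for total variances follows by passing to traces. The main tool is a sharp anisotropic rearrangement inequality on the sphere.

## 1. Introduction

Uncertainty relations (UR's) on the circle and on the sphere are of continuing interest in quantum mechanics and in harmonic analysis [7, 10, 17, 18, 21]. In the flat space $\mathbb R^d$ the model for such relations is Robertson's inequality [20] for the covariance matrix $\sigma$ of all coordinates and momenta,

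$$\det\sigma\ge4^{-d}\qquad(\hbar=1).\tag{1}$$

It takes account of squeezing and of correlations, its right hand side does not involve the state, and it is attained.

On the sphere these properties have not been available together. Trifonov [21] constructed position measures on $\mathbb S^2$ and obtained determinantal UR's for them, but the bounds are state dependent and may vanish. The optimal bounds known at present [7, 17] concern total variances only. The difficulty is that a determinantal inequality in $\mathbb R^d$ follows from a variance inequality by a linear change of variables, and the sphere has no such transformations.

Here we obtain the optimal analogue of (1) on every sphere. On $\mathbb S^2$ one of its consequences reads

$$\sum_{1\le i<j\le3}\det\sigma(X_1,X_2,L_i,L_j)\ \ge\ \frac1{16}\left(1-\frac{4\sqrt{\det\Sigma}}{\pi^2-4}\right)^4.\tag{2}$$

In this formula $L_i$ are the angular momenta, $X_1,X_2$ are geodesic coordinates about the center of the packet, and $\Sigma=\sigma(X_1,X_2)$. The bracket is nonnegative, and it vanishes only for the uniform distribution.

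Section 2 reviews the earlier relations. The new measures are constructed and illustrated in section 3. In section 4 we prove the rearrangement inequality (Theorem 1), the optimal UR (Theorem 2) and its explicit forms.

## 2. Earlier relations on the circle and on the sphere

On the circle Judge [16] minimized the variance of the angle over the position of the cut, and conjectured that

$$\Delta p_\varphi\,\Delta\varphi\ge\tfrac12\left(1-3(\Delta\varphi)^2/\pi^2\right).\tag{3}$$

This was proved in [6, 13]. The exact trade-off curves are given by ground state problems; see [6] and Busch, Kiukas and Werner [7].

On $\mathbb S^d$ position is usually characterized by $\tau=|\langle x\rangle|$. The inequality

$$\langle L^2\rangle\ge\frac{d^2}4\,\frac{\tau^2}{1-\tau^2}\tag{4}$$

goes back to Narcowich and Ward [18]; for extensions and variants see [10, 11, 14]. Murenzi, Gazeau and Zlotak [17] recently determined on $\mathbb S^2$ the exact minimum $E_*(\tau)$ of $\langle L^2\rangle$ at given $\tau$. It is attained in the ground states of the spherical pendulum. These relations do not detect anisotropy or correlations, and they are empty when $\tau=0$.

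Matrix inequalities of other kinds are known on spheres. Chirikjian [8] compared covariance and Fisher information matrices by means of Wirtinger type inequalities. Eskenazis and Shenfeld [12] proved matrix forms of local logarithmic Sobolev inequalities. Neither work gives an optimal form of (1).

The measures in [21] are the variance $({}_c\Delta\varphi)^2$ of the azimuth, minimized over the cut, the variance $(\Delta\vartheta)^2$ of the polar angle, and their product $M_\bullet$. The momenta paired with $\vartheta$ are

$$\hat p_{n\vartheta}=-i\sin^n\vartheta\,\partial_\vartheta-i\,\tfrac{n+1}2\cos\vartheta\,\sin^{n-1}\vartheta,\qquad n\ge1.$$

These pairs admit no state independent UR. Indeed, $y=\int_{\pi/2}^\vartheta\sin^{-n}t\,dt$ ranges over the whole line, and the unitary map $\psi\mapsto\psi\sin^{(n+1)/2}\vartheta$ turns $\hat p_{n\vartheta}$ into $-i\partial_y$. A wide packet in $y$, translated far to the right, has both $\Delta p_{n\vartheta}$ and $\Delta\vartheta$ arbitrarily small. We therefore take the generators of rotations as momenta.

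## 3. Determinantal uncertainty measures on the sphere

Let $\mathbb S^d\subset\mathbb R^{d+1}$ have coordinates $x_0,\dots,x_d$, and put

$$Y_{jk}=x_j\partial_k-x_k\partial_j,\qquad L_{jk}=-iY_{jk}.$$

Then $\sum_{j<k}(Y_{jk}f)^2=|\nabla f|^2$. For a real bivector $\xi=\sum_{j<k}\xi_{jk}\,e_j\wedge e_k$ we write $Y_\xi=\sum_{j<k}\xi_{jk}Y_{jk}$ and $L_\xi=-iY_\xi$.

A state is any density operator $\sum_n|\psi_n\rangle\langle\psi_n|$ with finite $\langle L^2\rangle$. We treat $\Psi=(\psi_n)$ as a normalized vector valued function in $H^1(\mathbb S^d;\ell^2)$. The position density is $f^2$, where $f=|\Psi|\in H^1$. By $\Omega^*$ we denote a cap with the same measure as the set $\Omega$. By $f^*$ we denote the symmetric decreasing rearrangement of $f$, whose superlevel sets are the concentric caps $\{f>t\}^*$.

**Position.** Fix a point $p$ and write $x=p\cos\theta+\omega\sin\theta$, with $\omega$ a unit vector orthogonal to $p$. Introduce coordinates $X=r(\theta)\,\omega\in\mathbb R^d$ with

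$$r(\theta)=\theta\quad\text{(geodesic)}\qquad\text{or}\qquad r(\theta)=2\sin(\theta/2)\quad\text{(chordal)}.$$

Both choices are treated together. The covariance matrix $\Sigma$ of $X$ is positive definite; in the geodesic case it is familiar from statistics on manifolds [19]. We define

$$v=d\,(\det\Sigma)^{1/d},\qquad\mathcal V=\min_p v.\tag{5}$$

The minimum exists by continuity, and a minimizing $p$ is called a *center* of the packet. The measure $\mathcal V$ depends only on the state and is rotation invariant.

Let $V_0$ be the mean of $r^2$ in the uniform distribution. Thus $V_0=2$ in the chordal case, and $V_0=(\pi^2-4)/2$ in the geodesic case on $\mathbb S^2$. Since $v\le\operatorname{tr}\Sigma\le\langle r^2\rangle$, averaging over $p$ gives $\mathcal V\le V_0$.

In the geodesic case $\mathcal V=V_0$ holds only for the uniform distribution. Equality forces $\langle\theta^2\rangle$ to be independent of $p$. The function $\theta^2=(\pi/2+\arcsin z)^2$, $z=-x\cdot p$, has only positive Taylor coefficients in $z$. By the Funk–Hecke formula, the kernel $\theta^2$ then acts on spherical harmonics of degree $l$ with a nonzero eigenvalue of sign $(-1)^l$. Hence $f^2$ is constant.

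**Lemma 1.** *For every $p$, with $f^*$ centered at $p$,*

$$v\ge\int r^2f^{*2}.\tag{6}$$

*If equality holds and $f^*$ is positive and strictly decreasing in $\theta$, then $f=f^*$.*

*Proof.* Put $m=\langle X\rangle$ and $q=(\det\Sigma)^{1/d}(X-m)^T\Sigma^{-1}(X-m)$, so that $\langle q\rangle=v$. The condition $q\le t$ defines an ellipsoid in $\mathbb R^d$ with the volume of a ball of radius $\sqrt t$.

In the coordinates $X$ the surface measure has density $(\sin\theta/\theta)^{d-1}$ or $\cos^{d-2}(\theta/2)$ for $|X|<r(\pi)$, and zero outside. In both cases the density is nonincreasing in $|X|$. Therefore on the sphere

$$|\{q\le t\}|\le|\{r^2\le t\}|,\qquad\text{and so}\qquad\int_{q\le t}f^2\le\int_{r^2\le t}f^{*2}.\tag{7}$$

Subtracting from 1 and integrating over $t>0$ gives (6).

If equality holds and $f^*>0$, both inequalities in (7) are equalities for almost all $t$. Letting $t\to r(\pi)^2$, we see that the limiting ellipsoid covers the ball $|X|<r(\pi)$, which has the same volume. Hence $q=r^2$. Each cap about $p$ then carries the largest probability possible for a set of its measure. As $f^*$ is strictly decreasing, these caps are the superlevel sets of $f$. ∎

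**Momentum.** Let $\Lambda$ be the covariance matrix of the $L_{jk}$. Let $C$ be the matrix of cross covariances $\operatorname{Re}\langle(X_i-\langle X_i\rangle)\Psi|L_{jk}\Psi\rangle$. This is the Gram form of the covariance used in [21], and it involves no products of operators. The momentum uncertainty which remains after the correlations with position are removed is

$$\Gamma=\Lambda-C^T\Sigma^{-1}C,\qquad\Gamma(\xi)=\min_h\|(L_\xi-h(X))\Psi\|^2,\tag{8}$$

where $h$ runs over real affine functions.

For real $h$ one has $\operatorname{Re}\,(\Psi,(Y_\xi-ih)\Psi)_{\ell^2}=f\,Y_\xi f$ pointwise. Also $Y_\xi f=0$ almost everywhere on $\{f=0\}$. The Schwarz inequality therefore gives

$$\Lambda\ge\Gamma\ge I,\qquad\text{where}\quad I(\xi)=\|Y_\xi f\|^2.\tag{9}$$

The matrix $4I$ is the Fisher information matrix of the density. The same argument in flat space is found in Hall [15].

To a nonnegative quadratic form $A$ on bivectors we assign two invariants. In an orthonormal frame $e_0,\dots,e_d$ let

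$$t_k(A)=\sum_{j<k}A(e_j\wedge e_k),\qquad J_{ab}=\sum_cA(e_a\wedge e_c,\,e_b\wedge e_c),$$

and put

$$\Phi(A)=\inf\sum_{k=1}^dc_k\,t_k(A),\qquad R(A)=\frac{\det J}{\operatorname{tr}A},\qquad R(0)=0.\tag{10}$$

The infimum is over all frames and all weights $0<c_1\le\dots\le c_d$ with product 1. Clearly $\Phi$ is monotone in $A$ and homogeneous of degree one.

**Lemma 2.** *One has $\Phi(A)\le\operatorname{tr}A$ and $\Phi(A)\le d\,R(A)^{1/d}$.*

*Proof.* For the first inequality take all $c_k=1$. For the second, choose a frame in which $J$ is diagonal, with eigenvalues $j_0\ge\dots\ge j_d$. If $j_d=0$, then $t_d=0$ and $\Phi=0$.

Otherwise put $K=\operatorname{tr}A=\sum_{k\ge1}t_k$. We have $t_k\le j_k$ and $\operatorname{tr}J=2K$, so $\sum_{k\ge1}(j_k-t_k)=K-j_0\ge0$. With $b=(K-j_0)/j_0$ it follows that $0\le\sum_{k\ge1}t_k/j_k\le d-b$. Taking $c_k$ proportional to $1/j_k$ we obtain

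$$(\Phi/d)^d\le j_1\cdots j_d\,(1-b/d)^d\le\frac{j_1\cdots j_d}{1+b}=\frac{\det J}K.\qquad∎$$

Our analogue of Robertson's determinant is

$$\mathcal D=\det\Sigma\cdot R(\Gamma).\tag{11}$$

On $\mathbb S^2$ these quantities are elementary. Let $a_1\ge a_2\ge a_3$ be the eigenvalues of $A$, and let $\chi_2(A)=a_1a_2+a_1a_3+a_2a_3$. Then

$$\Phi(A)=\begin{cases}2\sqrt{a_1(a_2+a_3)},&a_1\ge a_2+a_3,\\ a_1+a_2+a_3,&a_1\le a_2+a_3,\end{cases}\qquad R(A)=\chi_2(A)-\frac{\det A}{\operatorname{tr}A}.$$

By Schur's determinant formula,

$$\mathcal D\le\det\Sigma\cdot\chi_2(\Gamma)=\sum_{i<j}\det\sigma(X_1,X_2,L_i,L_j).\tag{12}$$

**Examples.** We take $p=e_0$.

(a) *Zonal states.* Let $\psi=u(\theta)\ge0$ and $K=\|\nabla u\|^2$. Then $v=\langle r^2\rangle$ and $\Gamma=I=(K/d)P$, where $P$ projects on the span of the $e_0\wedge e_k$. Hence $J=\operatorname{diag}(K,K/d,\dots,K/d)$ and $R=(K/d)^d$.

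(b) *Narrow packets.* Let $\psi$ be proportional to $\phi(X/\varepsilon)$, smoothly cut off away from $p$, where $\phi$ is a Schwartz function on $\mathbb R^d$. Denote the flat space matrices of $\phi$ by $\sigma_0,\Sigma_0,\Gamma_0$. Near $p$ we have $Y_{0k}=\partial/\partial X_k+O(|X|^2)\nabla$, while $Y_{jk}=O(|X|)\nabla$ for $j,k\ge1$. So, as $\varepsilon\to0$,

$$\varepsilon^{-2}\Sigma\to\Sigma_0,\qquad\varepsilon^2\Gamma\to\Gamma_0\oplus0,\qquad\varepsilon^2J\to(\operatorname{tr}\Gamma_0)\oplus\Gamma_0.$$

Thus $\mathcal D\to\det\Sigma_0\det\Gamma_0=\det\sigma_0$, the determinant in (1).

(c) *Two peaks on $\mathbb S^2$.* Let $\psi$ be an even function of $x_2$ alone, with peaks of width $\varepsilon$ at $\pm e_2$. Then $\tau=0$, whereas $v=O(\varepsilon)$. Since $L_{01}\psi=0$, the single determinant $\det\sigma(X_1,X_2,L_{01},L_{02})$ vanishes. A positive bound in terms of $v$, valid for every $p$, therefore needs the third component of the angular momentum.

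## 4. Uncertainty inequalities on the sphere

### 4.1. An anisotropic rearrangement inequality

Put $T_k(f)=\sum_{j<k}\|Y_{jk}f\|^2$.

**Theorem 1.** *Let $d\ge1$ and $0<c_1\le\dots\le c_d$. For every real $f\in H^1(\mathbb S^d)$,*

$$\sum_{k=1}^dc_k\,T_k(f)\ \ge\ (c_1\cdots c_d)^{1/d}\,\|\nabla f^*\|^2.\tag{13}$$

*Equivalently, $\Phi(I)\ge\|\nabla f^*\|^2$.*

Equal weights give the classical Pólya–Szegő inequality. In $\mathbb R^d$ the analogue of (13) follows from the classical inequality by a linear substitution; stronger affine versions are in [9]. To our knowledge (13) is new on the sphere. Its constant is shown to be sharp in section 4.3.

We use three published results. Below $\mathbf M$ is the mass of a current, that is, its volume counted with multiplicity, and $b_d$ is the volume of the unit ball in $\mathbb R^d$.

- **(R1)** Rearrangement on a sphere is a contraction in $L^2$ and in $L^\infty$. It increases neither the Lipschitz constant nor the Dirichlet integral [2].
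- **(R2)** If $k\ge0$ is nonincreasing, then $\int_\Omega\int_\Omega k(|x-y|)\le\int_{\Omega^*}\int_{\Omega^*}k(|x-y|)$ (Baernstein and Taylor [3]).
- **(R3)** For $d\ge2$, every compactly supported integral $(d-1)$-cycle $Z$ in $\mathbb R^{d+1}$ bounds a compactly supported integral current $Q$ with $\mathbf M(Z)\ge d\,b_d^{1/d}\,\mathbf M(Q)^{(d-1)/d}$ (Almgren [1]).

The idea is to apply a linear map in the ambient space. This moves a level set of $f$ off the sphere, but the volume needed to span the level set can still be controlled.

*Proof.* For $d=1$ the statement is contained in (R1). Let $d\ge2$. Let $\Omega\subset\mathbb S^d$ be open with smooth boundary, and let $\varrho$ be the Euclidean radius of the sphere $\partial\Omega^*$.

*Step 1. Every compactly supported integral current $Q$ in $\mathbb R^{d+1}$ with $\partial Q=\partial[\Omega]$ satisfies*

$$\mathbf M(Q)\ge b_d\,\varrho^d.\tag{14}$$

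This is a form of the known inequality for partitions of a ball [5]. We give a proof by counting lines, in the spirit of [4].

Project orthogonally along a unit vector $e$. The images of $Q$ and $[\Omega]$ are compactly supported top dimensional currents in $e^\perp$ with the same boundary, so they coincide. The points $x$ and $x^e=x-2(x\cdot e)e$ of the sphere project to the same point with opposite orientations. The mass of the common image is therefore

$$m_\Omega(e)=\int_\Omega\mathbf 1_{\Omega^c}(x^e)\,|x\cdot e|\,dx\ \le\ \int|n\cdot e|\,d\|Q\|,$$

where $n$ is the unit normal of $Q$.

For fixed $x$, the map $e\mapsto y=x^e$ is two-to-one. It satisfies $|x-y|=2|x\cdot e|$ and $dy=2|x-y|^{d-1}de$. Integrating over $e\in\mathbb S^d$ we find

$$\frac12\int_\Omega\int_{\Omega^c}|x-y|^{2-d}\,dy\,dx\ \le\ \mathbf M(Q)\int_{\mathbb S^d}|e\cdot e_0|\,de.\tag{15}$$

For the cap $\Omega^*$ and the flat disc spanning its boundary, (15) is an equality. The integral $\int_{\mathbb S^d}|x-y|^{2-d}dy$ is finite and independent of $x$. So by (R2) the left side of (15) does not increase when $\Omega$ is replaced by $\Omega^*$. This proves (14).

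*Step 2. An anisotropic isoperimetric inequality.* Let $s\ge1$, and let $\nu$ be the unit normal of $\partial\Omega$ within the sphere. Put

$$w_{jk}=x_j\nu_k-x_k\nu_j,\qquad N_s^2=\sum_{j<k<d}w_{jk}^2+s^2\sum_{j<d}w_{jd}^2.$$

We claim that

$$\int_{\partial\Omega}N_s\ \ge\ s^{1/d}\,|\partial\Omega^*|.\tag{16}$$

Consider $B=\operatorname{diag}(1,\dots,1,1/s)$. The unit tangent $(d-1)$-vector of $\partial\Omega$ is the Hodge dual of $x\wedge\nu$. Its component along the basis element omitting $e_j$ and $e_k$ is $\pm w_{jk}$. The map $B$ leaves this component unchanged if $k=d$, and divides it by $s$ otherwise. Thus the cycle $Z=B_\#\partial[\Omega]$ has mass $s^{-1}\int_{\partial\Omega}N_s$.

Let $Q$ be the filling of $Z$ given by (R3). Then $(B^{-1})_\#Q$ fills $\partial[\Omega]$, and $B^{-1}$ multiplies $d$-volumes by at most $s$. By (14), $\mathbf M(Q)\ge b_d\varrho^d/s$. Consequently

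$$s^{-1}\int_{\partial\Omega}N_s\ \ge\ d\,b_d\,\varrho^{d-1}s^{-(d-1)/d}.$$

Since $|\partial\Omega^*|=d\,b_d\varrho^{d-1}$, this is (16).

*Step 3. Two distinct weights.* Let $f$ be a polynomial which is not constant on the sphere. It has finitely many critical values, and its level sets have measure zero. Put $\Omega_t=\{f>t\}$ and $\mu(t)=|\Omega_t|$. At regular values $-\mu'(t)=\int_{f=t}|\nabla f|^{-1}$. The coarea formula, the Schwarz inequality and (16) give

$$\sum_{k<d}T_k(f)+s^2T_d(f)=\int dt\int_{f=t}N_s^2\,|\nabla f|\ \ge\ s^{2/d}\int\frac{|\partial\Omega_t^*|^2}{-\mu'(t)}\,dt=s^{2/d}\,\|\nabla f^*\|^2.\tag{17}$$

Polynomials are dense in $H^1$. If $f_n\to f$ in $H^1$, then $f_n^*\to f^*$ in $L^2$ by (R1), and the Dirichlet integral is lower semicontinuous. So the inequality between the outer terms of (17) holds for all $f\in H^1$.

*Step 4. Induction on $d$.* By the same approximation we may take $f$ smooth. Write $x=(y\sin\vartheta,\cos\vartheta)$ with $y\in\mathbb S^{d-1}$. The fields $Y_{jk}$ with $j<k<d$ act on $y$ only, and

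$$T_d(f)=\int\left[(\partial_\vartheta f)^2+\cot^2\vartheta\,|\nabla_yf|^2\right].$$

Let $\tilde f$ be obtained by rearranging $f$ in $y$ for each $\vartheta$, about a fixed point of $\mathbb S^{d-1}$. By (R1), $\tilde f$ is Lipschitz, and clearly $\tilde f^*=f^*$.

The $L^2$ contraction property, applied to difference quotients in $\vartheta$, shows that $\int(\partial_\vartheta f)^2dy$ does not increase. Neither does $\int|\nabla_yf|^2dy$. Hence $T_d(f)\ge T_d(\tilde f)$.

Put $\gamma=(c_1\cdots c_{d-1})^{1/(d-1)}\le c_d$. Apply the induction hypothesis on each slice, and then (17) with $s^2=c_d/\gamma$:

$$\sum_{k=1}^dc_kT_k(f)\ \ge\ \gamma\sum_{k<d}T_k(\tilde f)+c_dT_d(\tilde f)\ \ge\ (\gamma^{d-1}c_d)^{1/d}\,\|\nabla f^*\|^2.\qquad∎$$

### 4.2. The optimal uncertainty relation

The optimal bound is described, as on the circle [6, 7], by a ground state problem. For $\lambda\ge0$ let $E(\lambda)$ be the lowest eigenvalue of $L^2+\lambda r(\theta)^2$. It is simple, and its normalized eigenfunction $u_\lambda$ is positive and zonal.

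For $\lambda>0$ the function $u_\lambda$ is strictly decreasing in $\theta$. Indeed, $\sin^{d-1}\theta\,u_\lambda'$ vanishes at both poles. Its derivative $(\lambda r^2-E)u_\lambda\sin^{d-1}\theta$ changes sign once, from negative to positive.

The function $E$ is analytic and concave, with $E'(\lambda)=\int r^2u_\lambda^2>0$ and $E'(0)=V_0$. Concentrated trial states give $E'(\lambda)\le E(\lambda)/\lambda\to0$ as $\lambda\to\infty$. So $E'$ decreases strictly from $V_0$ to $0$. Define the nonincreasing function

$$F(v)=\sup_{\lambda\ge0}\,[E(\lambda)-\lambda v].\tag{18}$$

For $v\ge V_0$ it vanishes. For $0<v\le V_0$ the supremum is attained at the unique $\lambda=\lambda(v)$ with $E'(\lambda)=v$, and $F(v)=\|\nabla u_{\lambda(v)}\|^2$.

**Theorem 2.** *Let $d\ge2$.*

*(i) For every state, pure or mixed, and every point $p$,*

$$\Phi(\Gamma)\ge F(v).\tag{19}$$

*In particular,*

$$\operatorname{tr}\Gamma\ge F(v),\qquad\mathcal D\ge\left(\frac{v\,F(v)}{d^2}\right)^d.\tag{20}$$

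*(ii) For $v<V_0$, equality in any one of these three relations holds exactly for the pure states*

$$\psi=u_{\lambda(v)}(\theta)\,e^{i\kappa W(\theta)},\qquad W(\theta)=\int_0^\theta r(t)\,dt,\qquad\kappa\in\mathbb R.\tag{21}$$

*(iii) With $p$ a center of the packet, the pairs $(\mathcal V,\mathcal D)$ realized by states fill exactly the region*

$$0<\mathcal V\le V_0,\qquad\mathcal D\ge\left(\mathcal VF(\mathcal V)/d^2\right)^d.$$

*Proof.* (i) Use in turn (9), Theorem 1, the variational principle and Lemma 1. For every $\lambda\ge0$,

$$\Phi(\Gamma)\ge\Phi(I)\ge\|\nabla f^*\|^2\ge E(\lambda)-\lambda\int r^2f^{*2}\ge E(\lambda)-\lambda v.\tag{22}$$

This gives (19). Lemma 2 and $\det\Sigma=(v/d)^d$ give (20).

(ii) Take $p=e_0$. For the states (21), the phase $S=\kappa W$ satisfies $Y_{0k}S=\kappa X_k$ and $Y_{jk}S=0$ for $j,k\ge1$. By (8) and example (a), $\Gamma=I=(F(v)/d)P$. Both relations (20) are then equalities. So is (19), because $\Phi\le\operatorname{tr}$.

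Conversely, equality in either relation (20) implies equality in (19). Then all the steps in (22) are equalities at $\lambda=\lambda(v)>0$. Thus $f^*=u_\lambda$, and Lemma 1 gives $f=u_\lambda$. With $K=F(v)>0$ we have $I=(K/d)P$ and $\Phi(\Gamma)=\Phi(I)=K$.

We show next that $\Gamma=I$. In every frame $t_d(I)$ is a diagonal element of the matrix $J$ of example (a), so $t_d(\Gamma)\ge t_d(I)\ge K/d$. Weights with $\sum c_kt_k(\Gamma)\le2K$ therefore satisfy $c_d\le2d$, and hence $c_1\ge(2d)^{1-d}$. Along a minimizing sequence for $\Phi(\Gamma)$ this yields

$$\Phi(\Gamma)\ge\Phi(I)+(2d)^{1-d}\operatorname{tr}(\Gamma-I).$$

Since $\Gamma\ge I$, we conclude that $\Gamma=I$.

Now write $\Psi=f\zeta$ with $|\zeta|=1$. Formula (8) becomes

$$\Gamma(\xi)=I(\xi)+\min_h\int f^2\,|(Y_\xi-ih)\zeta|^2.\tag{23}$$

So $Y_{jk}\zeta=ih_{jk}\zeta$ for some real affine functions $h_{jk}$ of $X$. The identity $x_0Y_{jk}=x_jY_{0k}-x_kY_{0j}$ implies

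$$h_{jk}\cos\theta=(\omega_jh_{0k}-\omega_kh_{0j})\sin\theta,\qquad j,k\ge1.$$

Write $h_{0k}=\alpha_k+r(\beta\omega)_k$, with a constant vector $\alpha$ and a constant matrix $\beta$. For both choices of $r$ the functions $\cos\theta$, $r\cos\theta$, $\sin\theta$, $r\sin\theta$ are linearly independent. Hence $h_{jk}=0$ for $j,k\ge1$, and $\omega\wedge\alpha=\omega\wedge\beta\omega=0$ for all $\omega$.

As $d\ge2$, this means that $\alpha=0$ and that $\beta$ is a multiple $\kappa$ of the identity. Then every $Y_{jk}$ annihilates $\zeta e^{-i\kappa W}$, which must be a constant vector. The state is therefore pure and has the form (21).

(iii) By (i) and section 3, every state lies in the stated region. Conversely, consider $\psi=u_\lambda e^{it\cos\theta}$ with $\lambda\ge0$ and $t\in\mathbb R$. Lemma 1 shows that $p$ is a center and that $\mathcal V=E'(\lambda)$.

The function $Y_{0k}\cos\theta=-\omega_k\sin\theta$ is not affine in $X$, while $Y_{jk}\cos\theta=0$ for $j,k\ge1$. By (23) and symmetry, $\Gamma=(F(\mathcal V)/d+\eta t^2)P$ with some $\eta>0$. As $t$ varies, $\mathcal D$ takes every value from the lower bound upwards. ∎

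The states (21) play on the sphere the role of correlated coherent states. For chordal coordinates and $d=2$, the $u_\lambda$ are the pendulum ground states and $F(2-2\tau)=E_*(\tau)$. Choosing $p$ along $\langle x\rangle$ we have $v\le2-2\tau$, and so

$$\langle L^2\rangle\ \ge\ \operatorname{tr}\Lambda\ \ge\ \operatorname{tr}\Gamma\ \ge\ \Phi(\Gamma)\ \ge\ F(v)\ \ge\ E_*(\tau).\tag{24}$$

The outer inequality is the optimal relation of [17], so (19) strengthens that relation on both sides. In example (c) one has $E_*(\tau)=0$, while $F(v)\to\infty$ as $\varepsilon\to0$.

### 4.3. Explicit bounds

Let $u=u_{\lambda(v)}$, and let $g(\theta)$ be bounded and smooth on $(0,\pi)$. Integration by parts and the Schwarz inequality give

$$\left|\int u^2\,\frac{(g\sin^{d-1}\theta)'}{\sin^{d-1}\theta}\right|\ \le\ 2\sqrt{F(v)}\,\left(\int g^2u^2\right)^{1/2}.\tag{25}$$

**Geodesic coordinates.** Define $g$ by

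$$g(\theta)\sin^{d-1}\theta=d\int_0^\theta\left(1-t^2/V_0\right)\sin^{d-1}t\,dt.$$

The integrand changes sign once, from positive to negative, and its integral over $(0,\pi)$ is zero. Hence $g\ge0$.

The function $H=(\theta-g)\sin^{d-1}\theta$ vanishes at $0$ and $\pi$, and

$$H'=\theta^2\sin^{d-1}\theta\left[\frac d{V_0}-(d-1)\frac{1-\theta\cot\theta}{\theta^2}\right].$$

The bracket is decreasing, because $(1-\theta\cot\theta)/\theta^2=2\sum_{n\ge1}(n^2\pi^2-\theta^2)^{-1}$. So $H\ge0$, that is, $g\le\theta$.

Now (25) yields $d(1-v/V_0)\le2\sqrt{vF(v)}$. By Theorem 2, every state with $v\le V_0$ obeys

$$v\,\Phi(\Gamma)\ge\frac{d^2}4\left(1-\frac v{V_0}\right)^2,\qquad\mathcal D\ge4^{-d}\left(1-\frac v{V_0}\right)^{2d}.\tag{26}$$

These are determinantal versions of Judge's relation (3) in all dimensions. Together with (12) they prove (2).

By example (b), the second inequality in (26) turns into (1) for narrow packets. It tends to equality for every pure Gaussian $\phi$, however squeezed or correlated. In contrast, for real Gaussians $\operatorname{tr}\Sigma\,\operatorname{tr}\Lambda$ tends to $\frac14\operatorname{tr}\Sigma_0\operatorname{tr}\Sigma_0^{-1}$, which can exceed the bound $d^2/4$ by any factor.

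The same packets show that the constant in (13) is sharp. Take a real Gaussian with $\Sigma_0=\operatorname{diag}(c_1,\dots,c_d)$, and put $\bar c=(c_1\cdots c_d)^{1/d}$. The left side of (13) is $(1+o(1))\,d/(4\varepsilon^2)$, and $v=(1+o(1))\,d\bar c\,\varepsilon^2$. Therefore $\bar c\,\|\nabla f^*\|^2\ge\bar c\,F(v)\ge(1-o(1))\,d/(4\varepsilon^2)$.

**Chordal coordinates.** Take $g=\sin\theta$ in (25). Since $\int u^2\cos\theta=1-v/2$, the argument which leads to (4) gives

$$\frac{vF(v)}{d^2}\ \ge\ \frac{(1-v/2)^2}{4-v},\qquad v\le2.\tag{27}$$

**Spherical angles.** Finally take $d=2$ and $X=(\varphi,\vartheta)$, with the cut in $\varphi$ placed as in [21]. The surface density is $\sin\vartheta\le1$. In the proof of Lemma 1 we therefore have $|\{q\le t\}|\le\min(\pi t,4\pi)$, which is the area of $\{r^2\le t\}$ for the chordal $r$.

Thus (6), and with it (22) and (20), remain valid with the chordal function $F$. Moreover $v=2\sqrt{\det\Sigma}\le2\sqrt{M_\bullet}$, and the right side of (27) decreases in $v$. For all states with $M_\bullet\le1$ we obtain

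$$M_\bullet\,\chi_2(\Lambda)\ \ge\ \sum_{i<j}\det\sigma(\varphi,\vartheta,L_i,L_j)\ \ge\ \frac{(1-\sqrt{M_\bullet})^4}{4\,(2-\sqrt{M_\bullet})^2}.\tag{28}$$

This is a Robertson type UR for Trifonov's own product measure, with no state dependent mean commutators. The limiting constant $1/16$ is approached by narrow round packets on the equator.

## 5. Conclusion

For a particle on $\mathbb S^d$ we have introduced a position measure $\mathcal V$ and a determinant $\mathcal D$ which reduces to Robertson's determinant in the flat limit. Their joint range is determined exactly, and the minimizing states are those in (21). The resulting UR contains the optimal variance relation of [17]. It has the closed form consequences (2) and (26), and the same proof gives (28) for the measures of [21].

Theorem 1 has further uses. Any lower bound for $\|\nabla f\|^2$ which depends only on the distribution of $f$ remains true, with the same constant, for $\Phi(I)$ and for $dR(I)^{1/d}$. This applies to the sharp Sobolev and logarithmic Sobolev inequalities on the sphere.

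Two questions are not settled here. Inequality (28) is shown to be optimal only in the limit $M_\bullet\to0$. Theorem 2 describes the range of the invariants $(\mathcal V,\mathcal D)$, and not the set of all attainable covariance matrices.
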